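# Categorified quantum knot invariants from positive braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Webster's theorem that the quantum invariants of labeled links, for every simple Lie algebra, are Euler characteristics of a bigraded homology theory extending those of Khovanov and of Mazorchuk–Stroppel and Sussan. We present links as plats, so that it suffices to apply positive braids to products of certain simple modules. The main tool is the shuffle basis of a Khovanov–Lauda–Rouquier algebra.

---

Reshetikhin and Turaev [RT] attach a Laurent polynomial to every link labeled by representations of a simple Lie algebra. Homological lifts of these polynomials were first found in type A: by Khovanov for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ [Kh1, Kh2], and by Khovanov–Rozansky [KR], Sussan [Su] and Mazorchuk–Stroppel [MS] for $\mathfrak{sl}_N$. The general case is due to Webster [W2, W3]. This paper gives a shorter proof of it.

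**Theorem A.** *Let $\mathfrak g$ be a simple complex Lie algebra. To each oriented link $L$ with components labeled by dominant weights one can attach a bigraded vector space $\mathcal K(L)$, invariant under isotopy, whose graded Euler characteristic is the quantum invariant of $L$. It is finite dimensional in each homological degree and in each internal degree.*

*For the defining representation of $\mathfrak{sl}_N$, it agrees up to shift with Mazorchuk–Stroppel–Sussan homology, and hence with Khovanov's homologies when $N=2,3$.*

Webster lifts every structure map of a ribbon category to a functor. His proof starts from an action of the 2-quantum group and a standard stratification [W1]. The braid relations come from an induction on standard filtrations, the braiding is inverted using tilting modules, and the cup and cap bimodules require a calculation with bubbles.

We keep his algebras, his braiding bimodules and his simple module for a cup, but replace these arguments by three observations.

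- All orderings of the red strands fit in one Khovanov–Lauda–Rouquier (KLR) algebra. If the cyclotomic relation is left out, the braid relations follow from exactness of induction.
- A plat only requires the orbit of the cup modules under positive braids. The full twist acts on this orbit by shifts, so negative crossings act on it automatically. No functor has to be inverted.
- The infinite sums in the Euler characteristic converge in all types because a difference of Casimir eigenvalues is positive.

Invariance then reduces to the following statement and Birman's theorem on plats.

**Theorem B.** *The braiding functors satisfy the braid relations and induce the R-matrices. Up to explicit shifts, the generators of the Hilden group permute the products of cup modules, and stabilizing a plat does not change its homology.*

We do not reprove Webster's functor-valued invariant of tangles, which Theorem A does not need. No result of [W2] is used. From [W1] we take only the equivalence with category $\mathcal O$, and only in Section 5.

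Several other ingredients have precedents. The exact sequence (1.3) is that of Kang and Kashiwara [KK], and the resolution it produces is Webster's. The maps $\phi$ are analogues of the braiders of Kashiwara, Kim, Oh and Park [KKOP]. Plats were used for quantum polynomials by Bigelow [Big], and for link homology by Aganagic and by Aganagic, LePage and Rapčák [Ag, ALR].

The paper is organized as follows.

- Section 1 introduces the algebras and proves convergence.
- Sections 2 and 3 treat crossings and cups, and prove Theorem B.
- Section 4 constructs $\mathcal K$ and computes its Euler characteristic.
- Section 5 makes the comparison in type A.

### Notation

The simple roots are $\alpha_i$, $i\in I$, and $\langle\,,\rangle$ is the invariant form for which short roots have square length $2$. On weights it takes values in $\frac1D\mathbb Z$. We write
$$\lambda^i=\alpha_i^\vee(\lambda),\qquad \lambda^*=-w_0\lambda,\qquad h_\lambda=2\rho^\vee(\lambda),$$
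so $h_\lambda$ is the height of $\lambda+\lambda^*$.

Let $V_\lambda$ be the simple $U_q(\mathfrak g)$-module over $\mathbb F=\mathbb Q((q^{-1/D}))$ with highest weight vector $v_\lambda$. Our coproduct and braiding satisfy
$$F_i(x\otimes x')=q^{-\langle\alpha_i,\operatorname{wt}x'\rangle}F_ix\otimes x'+x\otimes F_ix',\qquad \check R(x\otimes v_\mu)=q^{\langle \operatorname{wt}x,\mu\rangle}v_\mu\otimes x .$$
Since $V_\lambda\otimes v_\mu$ generates $V_\lambda\otimes V_\mu$ under the $F_i$, the second formula determines $\check R$. The twist is $\theta_\lambda=q^{\langle\lambda,\lambda+2\rho\rangle}$, and $J(L)$ is the quantum invariant with all framings zero. Other framings multiply $J$ by powers of the $\theta_\lambda$ and are accounted for by a grading shift.

Algebras are over $\mathbb C$. Modules are finitely generated and $\frac1D\mathbb Z$-graded. The shift $\{d\}$ raises internal degree by $d$ and multiplies classes by $q^{-d}$. The shift $[1]$ raises homological degree by one. The lowest degree of $M$ is $\operatorname{low}M$.

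## 1. Algebras with red strands

### 1.1. Shuffles

The elements of $I$ are *black letters*, with $\operatorname{wt}i=-\alpha_i$. We also use *red letters* $a,b,\dots$, each labeled by a dominant weight $\operatorname{wt}a=\lambda_a$. A *word* is a sequence of letters in which no red letter repeats. Its *content* is the multiset of its letters, and its weight is the sum of their weights.

Order $I$. For $i<j$, put $Q_{ij}(y,y')=y^{-\alpha_i^\vee(\alpha_j)}-y'^{-\alpha_j^\vee(\alpha_i)}$ if $i,j$ are adjacent, and $Q_{ij}=1$ otherwise. Complete the definition by
$$Q_{ia}(y,y')=y^{\lambda_a^i},\qquad Q_{ab}=1,\qquad Q_{xx}=0,\qquad Q_{x'x}(y',y)=Q_{xx'}(y,y').$$

The KLR algebra of these polynomials [KL, Ro] is generated by orthogonal idempotents $e(\mathbf x)$ indexed by words, commuting dots $y_k$, and crossings $\psi_k$ with $\psi_ke(\mathbf x)=e(s_k\mathbf x)\psi_k$. Dots commute with the idempotents, and generators on disjoint strands commute. The remaining relations, on $e(\mathbf x)$, are
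$$\psi_ky_{k+1}-y_k\psi_k=y_{k+1}\psi_k-\psi_ky_k=\delta_{x_k,x_{k+1}},\qquad \psi_k^2=Q_{x_kx_{k+1}}(y_k,y_{k+1}),$$
$$\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k=\delta_{x_k,x_{k+2}}\frac{Q_{x_kx_{k+1}}(y_k,y_{k+1})-Q_{x_kx_{k+1}}(y_{k+2},y_{k+1})}{y_k-y_{k+2}}.$$

Dots on red strands are central. Let $A$ be the quotient in which they vanish. By the basis theorem [Ro, Theorem 3.7], $A$ has a basis consisting of one reduced diagram $\psi_\pi e(\mathbf x)$ for each permutation and word, multiplied by the monomials in the black dots.

For a word $u$ in red letters, let $e_u$ be the sum of the $e(\mathbf x)$ with red subword $u$, and put $A_u=e_uAe_u$. We identify these algebras when their label sequences agree. The algebra $A_u$ is presented by the generators and relations that do not cross two red strands, since those relations suffice to reduce a diagram to the basis. It is Webster's $\tilde T^{\underline\lambda}$. The algebra $R=A_\emptyset$ is the usual KLR algebra of $\mathfrak g$.

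A dot on an $i$-strand has degree $\langle\alpha_i,\alpha_i\rangle$. A crossing of $x$ and $x'$ has degree $-\langle\operatorname{wt}x,\operatorname{wt}x'\rangle$, except that in $A$ a crossing of two red strands has degree $0$. All basis diagrams of $e_vAe_u$ cross the same red pairs. We shift this bimodule so that the exception disappears.

We work in one content at a time, so a module has a weight. Its *words* are the $\mathbf x$ with $e(\mathbf x)M\ne0$. In each content $A_u$ is finite over the central symmetric polynomials in the dots. It is therefore Noetherian, has finitely many simples up to shift, all finite dimensional, and has minimal projective resolutions. Put $P(\mathbf x)=A_ue(\mathbf x)$, and abbreviate $P(i)=\mathbb C[y]$ and $P(a)=\mathbb C$ to $i$ and $a$.

Reversing words, with $\psi\mapsto-\psi$, is an automorphism of $A$. Thus every statement below has a *reversed* form. The anti-involution fixing the generators turns $M$ into a right module $M^{\rm op}$ and gives a symmetric pairing
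$$(M\mid M')=M^{\rm op}\otimes^L_{A_u}M',\qquad (P(\mathbf x)\mid M)=e(\mathbf x)M .$$

Let $M,M'$ be modules over $A_u,A_{u'}$, and let $v$ be a shuffle of $u$ and $u'$. The basis theorem gives
$$M\circ_vM':=e_vA(e_u\otimes e_{u'})\otimes_{A_u\otimes A_{u'}}(M\boxtimes M')=\bigoplus\psi_s\otimes e(\mathbf x)M\otimes e(\mathbf x')M'.\tag{1.1}$$
The sum is over words $\mathbf x,\mathbf x'$ and shuffles $s$ for which $s(\mathbf x\mathbf x')$ has red subword $v$. We write $\circ$ when $v=uu'$. This product is exact and associative, and $P(\mathbf x)\circ P(\mathbf x')=P(\mathbf x\mathbf x')$. It satisfies Frobenius reciprocity, both for Hom and in the form
$$(M\circ M'\mid M'')=(M\boxtimes M'\mid\operatorname{Res}M'').\tag{1.2}$$

A restriction of (1.1) has the Mackey filtration [KL, I, Proposition 2.18]. Its layers record which letters of each factor land in each block. A layer is obtained by restricting the factors, permuting the pieces and inducing again, with a shift by the degree of the permuting diagram. We only use this when a single layer is nonzero.

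### 1.2. Closed modules

Call a module *left closed* if all its words begin with a red letter, *right closed* if they all end with one, and *closed* if both hold. A complex has one of these properties if its homology does.

**Lemma 1.1.** *A left closed module is finite dimensional.*

*Proof.* It suffices to show that the dots act nilpotently. We have $y_1=0$. Suppose $y_k^m=0$, and consider a word with $x_{k+1}$ black. If $x_k=x_{k+1}$, then $y_k$ and $y_{k+1}$ are conjugate in the nilHecke algebra. Otherwise
$$Q_{x_kx_{k+1}}(y_k,y_{k+1})\,y_{k+1}^m=\psi_ky_k^m\psi_k=0,$$
and modulo $y_k$ the first factor is a power of $y_{k+1}$, up to sign. ∎

Let $M$ be left closed and $Y$ an $R$-module. Restrict $M\circ Y$ to the words whose initial segment has the content of $Y$. No letter of $M$ can lie in that segment, so the only Mackey layer is a shift of $Y\boxtimes M$. Reciprocity gives a natural map
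$$\phi_{Y,M}\colon (Y\circ M)\{-\langle\operatorname{wt}Y,\operatorname{wt}M\rangle\}\to M\circ Y,$$
which multiplies by the diagram crossing the two blocks. This diagram has a unique reduced expression up to distant commutations. Hence, if $Y$ is a product, or $M$ is a product of left closed modules, then $\phi$ is the composite of the maps that cross one factor at a time.

Let $F_iM$ be the largest left closed quotient of $M\circ i$.

**Lemma 1.2.** *For left closed $M$ there is an exact sequence*
$$0\to(i\circ M)\{\langle\alpha_i,\operatorname{wt}M\rangle\}\xrightarrow{\ \phi\ }M\circ i\to F_iM\to0.\tag{1.3}$$
*In particular, $F_i$ is exact.*

*Proof.* By (1.1), $\phi$ is bijective on the words beginning with a black letter. That part generates $i\circ M$, so the cokernel is $F_iM$. The kernel is left closed, hence finite dimensional. By naturality it is stable under multiplication by $y$ on the factor $i=\mathbb C[y]$. This operator is injective and raises degree, so the kernel is zero. ∎

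Let $T_u$ be the quotient of $A_u$ by the idempotents of words beginning with a black letter, and put $\bar P(\mathbf x)=T_ue(\mathbf x)$.

**Corollary 1.3.** *If $M$ is left closed, then $(\bar P(\mathbf x)\mid M)=e(\mathbf x)M$. Equivalently, $T_u\otimes^L_{A_u}M=M$.*

*If $M$ is a right closed $A_a$-module and $\mathbf j$ is a black word of length $h$ and weight $-\xi$, then*
$$(\bar P(a\mathbf j)\mid M)=e(\mathbf j^{\rm rev}a)M[h]\{d\},\qquad d=\langle\xi,\lambda_a+\rho\rangle-\tfrac12\langle\xi,\xi\rangle .\tag{1.4}$$

*Proof.* We may assume $\mathbf x$ begins with a red letter. We have $\bar P(\mathbf xb)=\bar P(\mathbf x)\circ b$ and $\bar P(\mathbf xi)=F_i\bar P(\mathbf x)$. Taking the cone in (1.3) once for each black letter gives a projective resolution of $\bar P(\mathbf x)$. Its $p$th term is a sum of shifts of modules $P(\mathbf x')$, where $\mathbf x'$ is obtained by moving $p$ black letters to the front.

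In the first case only the zeroth term, $P(\mathbf x)$, pairs nontrivially with $M$. In the second case only the last term does. That term is $P(\mathbf j^{\rm rev}a)$ shifted by $\sum_k\langle\alpha_{j_k},\lambda_a-\sum_{l<k}\alpha_{j_l}\rangle=d$. ∎

For one red letter $a$ with label $\lambda$, the presentation shows that $T_a$ is the cyclotomic KLR algebra $R^\lambda$. We quote three facts.

**(F1)** The Grothendieck group of $R^\lambda$, tensored with $\mathbb F$, is $V_\lambda$. Here $[a]=v_\lambda$ and the functors $F_i$ induce the Chevalley generators [KK].

**(F2)** In each content, $R$ has finite global dimension [Mc, BKM].

**(F3)** In content $\lambda+\lambda^*$, the algebra $R^\lambda$ is a matrix algebra. The reversal of its self-dual simple module $L_\lambda$ is $L_{\lambda^*}$.

The last fact is a standard consequence of [KK]. The divided power monomial giving the lowest weight vector defines a projective module. Its endomorphism algebra has dimension equal to the Shapovalov norm of that vector, which is $1$. Also, no word of $L_\lambda$ ends in more than $(\lambda^*)^i$ copies of $i$, so its reversal factors through $R^{\lambda^*}$ [LV, Proposition 2.8].

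**Lemma 1.4.** *Let $u=u'b$, and let $m(M)$ be the largest number of letters preceding $b$ in a word of $M$. Let $X$ be a simple $A_{u'}$-module and $Y$ a simple left closed $A_b$-module. Then $X\circ Y$ has a simple head $S$, and its other composition factors have smaller $m$.*

*Up to shifts, each simple $A_u$-module is the head for exactly one pair $(X,Y)$. If $u'\neq\emptyset$, then $S$ is left closed exactly when $X$ is.*

*Proof.* By (1.1), the part of $X\circ Y$ with the most letters before $b$ is $X\boxtimes Y$. This part is simple and generates, which proves the first assertion and uniqueness.

Given $S$, restrict it by cutting its words after $m(S)$ letters, with $u'$ in the first block and $b$ in the second. By maximality the second block begins with $b$. A simple submodule $X\boxtimes Y$ of this restriction gives a surjection $X\circ Y\to S$.

Finally, $X\circ Y$ is left closed if $X$ is, and every word of $X$ is an initial segment of a word of $S$. ∎

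### 1.3. Convergence

**Proposition 1.5.** *For each content of $A_u$ there are numbers $t_p\to\infty$ such that all modules $M,M'$ satisfy*
$$\operatorname{low}H_p(M\mid M')\ge t_p+\operatorname{low}M+\operatorname{low}M'.$$

*Proof.* Every module has a decreasing filtration with simple layers whose degrees tend to infinity, so it suffices to treat simples. Call a bounded complex $M$ *good* if $\operatorname{low}H_p(S\mid M)\to\infty$ for every simple $S$. For a module, this says that the degrees in its minimal resolution tend to infinity. So good complexes form a triangulated subcategory, and products of good modules are good.

We show that simples are good by induction on the number of letters. For $u=\emptyset$ this is (F2). Otherwise, every product of two simples with nonempty contents is good by induction. By Lemma 1.4 and a second induction on $m$, it remains to treat a left closed simple $A_a$-module $S$. Suppose it has $h>0$ black letters, of total weight $-\xi$.

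Let $T'$ be the reversed version of $T_a$, and put $\Pi=T'\otimes^L_{A_a}-$. This functor fixes right closed modules, by the reversed Corollary 1.3. By (1.2) it kills $Y\circ X$ whenever $Y$ is a simple $A_a$-module and $X$ is a simple $R$-module of nonempty content.

By the reversed Lemma 1.4, these two kinds of modules generate the bounded derived category of finite dimensional modules. Hence the cone of $S\to\Pi S$ lies in the triangulated subcategory generated by the $Y\circ X$. It is therefore good.

The reversed form of (1.4) shows that $\Pi S=S'[h]$, where $S'$ is a right closed module and $\operatorname{low}S'=\operatorname{low}S+d$. By (F1), $\mu=\lambda_a-\xi$ is a weight of $V_{\lambda_a}$ other than the highest one, so
$$2d=\langle\lambda_a+\rho,\lambda_a+\rho\rangle-\langle\mu+\rho,\mu+\rho\rangle>0 .$$

Let $r_p$ be the minimum of $\operatorname{low}H_p(S_0\mid S)$ over simples $S_0,S$ of lowest degree $0$, with $S$ left or right closed. The triangle just constructed and its reversal give
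$$r_p\ge\min(s_p,\ r_{p-h}+d)$$
for some sequence $s_p\to\infty$. Since $r_p=\infty$ for $p<0$, iteration gives $r_p\to\infty$. ∎

Call a complex *convergent* if its homology modules $H_p$ are finitely generated, vanish for $p\ll0$, and satisfy $\operatorname{low}H_p\to\infty$. It has a class in the $\mathbb F$-vector space $K_u$ with basis the simple modules up to shift.

By Proposition 1.5 and the hyper-Tor spectral sequence, the pairing of two convergent complexes has finite dimensional homology in each internal degree. Its Euler characteristic is bilinear in their classes. The product $\circ$ is also bilinear on classes, by (1.1).

## 2. Braiding functors

For two orderings $u,v$ of the same red letters, define
$$\mathbb B_{v,u}=e_vAe_u\otimes^L_{A_u}- .$$
Write $\mathbb B_k$ when $v$ is obtained by exchanging the $k$th and $(k+1)$st letters. The anti-involution gives
$$(M\mid\mathbb B_kM')\cong(\mathbb B_kM\mid M').\tag{2.1}$$
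Taking $M$ projective shows that $\mathbb B_k$ preserves convergent complexes and acts linearly on their classes.

**Lemma 2.1.**

(a) *$\mathbb B_k$ commutes with taking products on either side with modules that do not involve the two exchanged letters.*

(b) *If $v$ is a shuffle of $u$ and $u'$, then $\mathbb B_{v,uu'}(M\circ M')=M\circ_vM'$.*

(c) *If $M$ is left closed and $M'$ is right closed, then*
$$\mathbb B_{u'u,uu'}(M\circ M')\cong(M'\circ M)\{-\langle\operatorname{wt}M,\operatorname{wt}M'\rangle\}.$$

*Proof.* In (a) and (b), the shuffle basis identifies both sides with the derived tensor product of $M\boxtimes M'$ and $e_vA(e_u\otimes e_{u'})$, where $v$ is the final order.

In (c), the only shuffle in $M\circ_{u'u}M'$ is the one that exchanges the two blocks. Its restriction is therefore the shifted $M'\boxtimes M$, and reciprocity gives a map from the shifted $M'\circ M$. Only the trivial shuffle occurs in $M'\circ M$, so this map is bijective. ∎

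By (a), (1.2) and (2.1), the functor $\mathbb B_k$ preserves left closed complexes and right closed complexes.

**Theorem 2.2.** *A composite of functors $\mathbb B_k$ along a reduced expression is isomorphic to the functor $\mathbb B_{w,u}$ of the resulting permutation. In particular, the $\mathbb B_k$ satisfy the braid relations.*

*Proof.* Let $v$ be obtained from $u$ by replacing adjacent letters $ab$ with $ba$. Let $w$ be any order in which $b$ precedes $a$. By induction on length, it suffices to show that multiplication
$$e_wAe_v\otimes^L_{A_v}e_vAe(\mathbf x)\to e_wAe(\mathbf x)$$
is a quasi-isomorphism for each $\mathbf x$ with red subword $u$.

Write $\mathbf x=\mathbf x'\mathbf z\mathbf x''$, where $\mathbf z$ runs from $a$ to $b$. Choose a projective resolution of the $A_{ba}$-module $e_{ba}Ae(\mathbf z)$ and apply $Ae_{ba}\otimes-$. This gives a map of complexes of $A$-modules $P_\bullet\to Ae(\mathbf z)$. It is a quasi-isomorphism on every word in which $b$ precedes $a$.

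Now induce, over $A$, with $Ae(\mathbf x')$ on the left and $Ae(\mathbf x'')$ on the right. We obtain a map $Q_\bullet\to Ae(\mathbf x)$. Shuffles preserve the relative order of $a$ and $b$, so this map is again a quasi-isomorphism on every word in which $b$ precedes $a$. In particular it is one after multiplying by $e_v$ or by $e_w$.

The terms of $Q_\bullet$ are summands of sums of modules $Ae(\mathbf y)$ with red subword $v$. Thus $e_vQ_\bullet$ is a projective resolution of $e_vAe(\mathbf x)$, and
$$e_wAe_v\otimes_{A_v}e_vQ_\bullet=e_wQ_\bullet\simeq e_wAe(\mathbf x).\qquad∎$$

Let $K_u^\circ\subset K_u$ be the span of the left closed simples.

**Proposition 2.3.** *If $u$ has labels $\lambda_1,\dots,\lambda_\ell$, the product $\circ$ identifies $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_\ell}$ with $K_u^\circ$. Under this identification,*
$$F_ix=x[i]-q^{-\langle\alpha_i,\operatorname{wt}x\rangle}[i]x,\tag{2.2}$$
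*and $\mathbb B_k$ acts by $\check R$ on the factors $k,k+1$.*

*Proof.* The identification follows from (F1) and the unitriangularity in Lemma 1.4. For one factor, (2.2) is (1.3). The right side of (2.2) satisfies the same twisted Leibniz rule as the coproduct, so (2.2) holds for all $\ell$.

By Lemma 2.1(a), we may assume $\ell=2$, and $\mathbb B_1$ commutes with the operators (2.2). By Lemma 2.1(c), it agrees with $\check R$ on $V_{\lambda_1}\otimes v_{\lambda_2}$. Hence it equals $\check R$. ∎

## 3. Rigidity structures

Let $a,b$ have labels $\lambda,\lambda^*$. The *cup module* $C_\lambda$ over $A_{ab}$ is the vector space $L_\lambda$, placed on the words $a\mathbf jb$. Dots and black crossings act as on $L_\lambda$, and crossings with a red strand act by zero. The only relations to check are the two cyclotomic relations coming from $\psi^2$ at the ends, and these hold by (F3).

The module $C_\lambda$ is simple, closed and of weight zero. By (F3), every closed $A_{ab}$-module of weight zero is a sum of shifts of $C_\lambda$. Such a module is thus determined by its graded dimension.

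**Lemma 3.1.** *For every $R$-module $Y$, the map $\phi\colon Y\circ C_\lambda\to C_\lambda\circ Y$ is an isomorphism.*

*Proof.* For $Y=i$, it is injective by Lemma 1.2. On the words ending in a black letter, source and target are both $C_\lambda\otimes\mathbb C[y]$, with the same grading because $\operatorname{wt}C_\lambda=0$. So $\phi$ is onto this part, which generates $C_\lambda\circ i$.

The case $Y=P(\mathbf j)$ follows by crossing one letter at a time. The general case follows from a projective presentation. ∎

Introduce the shifts
$$\kappa_\lambda=[h_\lambda]\{2\langle\lambda,\rho\rangle\},\qquad \tau_\lambda=\kappa_\lambda\{\langle\lambda,\lambda\rangle\}.$$
They are unchanged by $\lambda\mapsto\lambda^*$.

**Proposition 3.2.** $\mathbb B_1C_\lambda\cong\tau_\lambda C_{\lambda^*}$.

*Proof.* The complex $\mathbb B_1C_\lambda$ is closed. Let $\mathbf j$ have content $\lambda+\lambda^*$, so that $\bar P(b\mathbf j)$ has weight $-\lambda$. Corollary 1.3, (2.1) and Lemma 2.1(c) give
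$$e(b\mathbf ja)\mathbb B_1C_\lambda=(\bar P(b\mathbf j)\circ a\mid\mathbb B_1C_\lambda)=(a\circ\bar P(b\mathbf j)\mid C_\lambda)\{\langle\lambda,\lambda\rangle\}.$$
Apply (1.2) and then (1.4), where now $h=h_\lambda$ and $d=2\langle\lambda,\rho\rangle$. The result is $\tau_\lambda\,e(\mathbf j^{\rm rev})L_\lambda$. So the homology lies in one degree and has the required graded dimension. ∎

**Proposition 3.3.** *We have*
$$\mathbb B_2\mathbb B_1\mathbb B_3\mathbb B_2(C_\lambda\circ C_\mu)\cong C_\mu\circ C_\lambda,\qquad \mathbb B_2\mathbb B_1\mathbb B_1\mathbb B_2(C_\lambda\circ C_\mu)\cong C_\lambda\circ C_\mu .$$

*Proof.* The first isomorphism is Theorem 2.2 and Lemma 2.1(c).

For the second, let the red letters of $C_\lambda$ and $C_\mu$ be $ab$ and $cd$. The modules $C_\lambda\circ_{cabd}C_\mu$ and $C_\mu\circ_{cabd}C_\lambda$ are closed. Crossings with $c$ or $d$ therefore act on them by zero, and each is determined by its restriction to the strands between $c$ and $d$.

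Each restriction has one Mackey layer. These layers are $C_\lambda\circ L_\mu$ and $L_\mu\circ C_\lambda$, with no shift because $\operatorname{wt}C_\lambda=0$. They are isomorphic by Lemma 3.1. By Lemma 2.1(b), this says
$$\mathbb B_1\mathbb B_2(C_\lambda\circ C_\mu)\cong\mathbb B_3\mathbb B_2(C_\mu\circ C_\lambda).$$
Apply $\mathbb B_2\mathbb B_1$ and use the first isomorphism. ∎

**Proposition 3.4.** *Let $C'$ be a product of $n-1\geq 0$ cup modules. For every convergent complex $M$ over the same algebra as $C'\circ C_\lambda$,*
$$\big(M\circ C_{\lambda^*}\,\big|\,\mathbb B_{2n}(C'\circ C_\lambda\circ C_{\lambda^*})\big)\cong(M\mid C'\circ C_\lambda)\{-\langle\lambda,\lambda\rangle\}.$$

*Proof.* Name the last four red letters $abcd$. By Lemma 2.1, the second argument is $C'\circ W$, where $W=C_\lambda\circ_{acbd}C_{\lambda^*}$ is closed.

Let $W'$ be the complex of $A_{ac}$-modules obtained by restricting $W$ to $A_{ac}\otimes A_{bd}$ and pairing the second factor with $C_{\lambda^*}$. In the corresponding restriction of $C'\circ W$, all letters of $C'$ lie in the first block. So by (1.2), the left side is $(M\mid C'\circ W')$. We must show that $W'\cong C_\lambda\{-\langle\lambda,\lambda\rangle\}$.

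We have $e(\mathbf x)W'=(P(\mathbf x)\circ C_{\lambda^*}\mid W)$. This vanishes if $\mathbf x$ begins with a black letter. It also vanishes if $\mathbf x$ ends with one, since Lemma 3.1 moves that letter to the far right. Thus $W'$ is closed, and it has weight zero.

Now take $\mathbf x=a\mathbf jc$. In a word of $W$, the black letters before $c$ come from $C_\lambda$. Here they are all of its black letters. Only one Mackey layer contributes, and its permuting diagram just crosses $b$ with $c$. Hence
$$e(a\mathbf jc)W'=e(\mathbf j)L_\lambda\otimes(C_{\lambda^*}\mid b\circ Y)\{-\langle\lambda,\lambda\rangle\},$$
where $Y$ is the right closed $A_d$-module obtained from $C_{\lambda^*}$ by deleting its first letter.

By (1.2), the last pairing is $(Y\mid Y)$. The reversed Corollary 1.3 computes it over the right closed quotient of $A_d$, which in this content is a matrix algebra. Since $Y$ is simple and self-dual, the pairing is $\mathbb C$ in bidegree zero. So $W'$ is a module with the required graded dimension. ∎

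Together with Section 2, this proves Theorem B.

## 4. Knot invariants

### 4.1. Constructing the invariant

For $\underline\mu=(\mu_1,\dots,\mu_n)$, put $C_{\underline\mu}=C_{\mu_1}\circ\dots\circ C_{\mu_n}$. Let $\mathcal X_n$ be the set of isomorphism classes of complexes obtained from these modules by shifts and by the functors $\mathbb B_k$. Its elements are convergent and closed.

**Lemma 4.1.** *The functors $\mathbb B_k$ define an action of the braid group $B_{2n}$ on $\mathcal X_n$. It commutes with $M\mapsto M\circ C_\lambda$ and induces the R-matrix action on classes. If $\bar\beta$ denotes the word $\beta$ read backwards, then $(M\mid\beta M')\cong(\bar\beta M\mid M')$.*

*Proof.* The positive braid monoid acts by Theorem 2.2. By Garside [Ga], it embeds in $B_{2n}$, and the full twist $\Delta^2$ is central and divisible on both sides by every $\sigma_k$.

The half twist $\Delta$ is the product of $\sigma_1\sigma_3\cdots\sigma_{2n-1}$ and the half twist of the $n$ pairs of strands. The latter is a product of the braids $\sigma_{2k}\sigma_{2k-1}\sigma_{2k+1}\sigma_{2k}$. By Propositions 3.2 and 3.3, $\Delta^2$ therefore acts on $C_{\underline\mu}$ by the shift $\prod_k\tau_{\mu_k}^2$.

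Being central, $\Delta^2$ acts by the same shift on every complex obtained from $C_{\underline\mu}$. It is thus a bijection of $\mathcal X_n$, and so is each $\sigma_k$. The remaining assertions hold for the $\sigma_k$ by Section 2, and hence for their inverses. ∎

Present $L$ as a *plat*: a braid $\beta\in B_{2n}$ closed by $n$ adjacent cups below and $n$ adjacent caps above. The crossing $\sigma_k$ is positive when its strands point the same way.

Give a strand on a component labeled $\lambda$ the label $\lambda$ if it points up, and $\lambda^*$ if it points down. The labels at the bottom then read $(\mu_1,\mu_1^*,\dots,\mu_n,\mu_n^*)$, and those at the top read $(\nu_1,\nu_1^*,\dots,\nu_n,\nu_n^*)$. Let the $j$th component have label $\lambda_j$ and self-writhe $\operatorname{wr}_j$.

**Definition 4.2.** The homology of the plat is
$$\mathcal K(\beta)=\prod_k\kappa_{\mu_k}^{-1}\ \prod_j\big(\tau_{\lambda_j}^{\operatorname{wr}_j}[h_{\lambda_j}]\big)\ H_*(C_{\underline\nu}\mid\beta C_{\underline\mu}).$$

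It is finite dimensional in each internal degree by Section 1.3. It is finite dimensional in each homological degree because $C_{\underline\nu}$ is finite dimensional and $\beta C_{\underline\mu}$ has a resolution by finitely generated projectives.

### 4.2. Independence of the plat

Birman's theorem [Bir], in the form for oriented links given in [Big, Lemma 5.2], says that plats with isotopic closures are connected by the following moves and their inverses:

- multiplication on either side by a Hilden generator $\sigma_1$, $\sigma_2\sigma_1^2\sigma_2$ or $\sigma_{2k}\sigma_{2k-1}\sigma_{2k+1}\sigma_{2k}$;
- stabilization, which replaces $\beta\in B_{2n}$ by $\beta\sigma_{2n}\in B_{2n+2}$.

The proof converts a given isotopy into such moves, so labels are carried along just as orientations are.

**Theorem 4.3.** *Up to isomorphism, $\mathcal K(\beta)$ depends only on the labeled oriented link.*

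*Proof.* The Hilden generators equal their own reverses. By Lemma 4.1 it therefore suffices to apply them at the bottom.

The generator $\sigma_1$ shifts the pairing by $\tau_{\mu_1}$, by Proposition 3.2. It crosses two oppositely oriented strands of one component, so it lowers that component's writhe by one. The two changes cancel.

The other generators preserve the pairing by Proposition 3.3. They preserve the writhes because their crossings occur in pairs of opposite sign, one with each leg of a cup.

Stabilization on a component labeled $\lambda$ adds a cup and raises the writhe by one. The normalization changes by $\kappa_\lambda^{-1}\tau_\lambda=\{\langle\lambda,\lambda\rangle\}$. Use Lemma 4.1 to move $\beta$ across the pairing, and apply Proposition 3.4 with $M=\bar\beta C_{\underline\nu}$. The pairing changes by the opposite shift. ∎

### 4.3. The Euler characteristic

**Theorem 4.4.** *The graded Euler characteristic of $\mathcal K(L)$ is $J(L)$.*

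*Proof.* The class $[C_\lambda]\in V_\lambda\otimes V_{\lambda^*}$ is nonzero and has weight zero. By Lemma 3.1 and (2.2), every $F_i$ kills it. It is therefore an invariant vector.

The functional $\chi(C_\lambda\mid-)$ is supported in weight zero. Since $C_\lambda$ is closed, it kills $x[i]$ and $[i]x$, and hence the image of every $F_i$. So it is invariant too. It is nonzero: if $\mathbf j$ is a word of $L_\lambda$, its value on $\bar P(a\mathbf jb)$ is the graded dimension of $e(\mathbf j)L_\lambda$.

By (1.1), the restriction of $C_{\underline\nu}$ to $n$ blocks with two red letters each is $C_{\nu_1}\boxtimes\dots\boxtimes C_{\nu_n}$. So $\chi(C_{\underline\nu}\mid-)$ is the tensor product of these functionals.

The spaces of invariants involved are one dimensional. Thus our vector or functional at each cup or cap is a nonzero scalar multiple of the Reshetikhin–Turaev map. The braid acts by R-matrices, and $\tau_\lambda$ has class $(-1)^{h_\lambda}\theta_\lambda^{-1}$, which supplies the framing correction. Hence
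$$\chi(\mathcal K(\beta))=\gamma(\beta)J(L).$$
Here $\gamma(\beta)\ne0$ is the product of the scalars at the cups and caps, the classes of the $\kappa_{\mu_k}^{-1}$, and the signs $(-1)^{h_{\lambda_j}(\operatorname{wr}_j+1)}$.

Crossing changes do not alter $\gamma(\beta)$, and they can turn $L$ into an unlink. An unlink has $J\ne0$, so by Theorem 4.3 all its plats have the same $\gamma$. It follows that $\gamma(\beta)=\prod_j\gamma_{\lambda_j}$, where $\gamma_\lambda$ is the value on the crossingless one-cup plat labeled $\lambda$, with either orientation.

Stabilizing that plat adds the cup and cap of the oppositely oriented one-cup plat, and changes the writhe by one. So the stabilized plat has $\gamma=\gamma_\lambda^2$. It is still an unknot, whence $\gamma_\lambda^2=\gamma_\lambda$ and $\gamma_\lambda=1$. ∎

## 5. Comparison to other knot homologies

Let $\mathfrak g=\mathfrak{sl}_N$, and let $V=V_\omega$ be the defining representation. Present $L$ as the closure of a braid $\beta$ on $m$ strands. Let $u$ consist of $m$ letters labeled $\omega$ followed by $m$ letters labeled $\omega^*$.

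In this section we ignore overall shifts and specialize classes at $q=1$. We use the following known results.

**(O1)** Let $\mathfrak p$ be the parabolic with $m$ blocks of size $1$ followed by $m$ blocks of size $N-1$. Let $\mathcal O^{\mathfrak p}$ be the graded lift of the sum of blocks of parabolic category $\mathcal O$ used in [Su]. Finite dimensional $T_u$-modules are equivalent to $\mathcal O^{\mathfrak p}$ [W1, §4].

Under this equivalence, products of simple cyclotomic modules go to parabolic Verma modules, compatibly with the identifications of both Grothendieck groups with $V^{\otimes m}\otimes(V^*)^{\otimes m}$. The standard basis is orthonormal for the Euler form.

**(O2)** Mazorchuk–Stroppel–Sussan homology is computed as follows [Su, MS]. For $k<m$, merging the blocks $k,k+1$ defines a Serre subcategory of $\mathcal O^{\mathfrak p}$, whose simples span $\cdots\otimes\Lambda^2V\otimes\cdots$. Let $Z_k$ take the largest quotient in this subcategory. The crossing $\sigma_k$ acts by the cone of $\mathrm{id}\to LZ_k$, and $\sigma_k^{-1}$ acts by the inverse functor.

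Cups are composites of Enright–Shelton equivalences and inclusions of Serre subcategories, and caps are their left adjoints. Thus $m$ nested cups give a simple module $U'$, whose class is the nested coevaluation vector up to sign. The link homology is that of $\operatorname{RHom}(\beta U',U')^*$.

**(O3)** For $N=2$ and $N=3$, this theory is Khovanov's [St, MS]; see also [MW]. As in [W2], crossing conventions are matched, and the bigradings are identified through the Koszul duality between [Su] and [MS].

Fix the equivalence in (O1). By Corollary 1.3, elements of $\mathcal X_m$ with red word $u$ may be regarded as complexes of $T_u$-modules, and their pairings may be computed over $T_u$.

**Lemma 5.1.** *For $k<m$ and a convergent complex $M$ of $T_u$-modules, $\mathbb B_kM$ is, up to shift, the cone of $M\to LZ_kM$.*

*Proof.* Let $a,b$ be the exchanged letters, and let $v$ be the new order. Let $e_0$ be the sum of the idempotents in which $a,b$ are adjacent. Put $Z=A_u/A_ue_0A_u$.

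*The triangle.* Consider the polynomial representation of $A$ [Ro, §3.2]. A crossing of two red strands acts by $1$. A crossing of $i$ with a red strand labeled $\lambda$ acts by $1$ in one direction and by $y^{\lambda^i}$ in the other. The representation is faithful, because basis diagrams with the same ends have distinct leading permutations of the black variables.

Since $a$ and $b$ have the same label, this representation identifies $e_vAe_u$ with the ideal $A_ue_0A_u$, the red crossing going to $e_0$. We obtain a triangle
$$\mathbb B_kM\to M\to Z\otimes^L_{A_u}M .$$

*Passing to $T_u$.* We claim that $Z\otimes^L_{A_u}T_u=T_u/T_ue_0T_u$. Call a left closed module $M$ *acyclic* if $Z\otimes^LM$ has no higher homology. We must show that each $\bar P(\mathbf x)$ is acyclic.

By Lemma 2.1(a) and the triangle, $Z\otimes^L-$ commutes with products on either side. It follows that acyclic modules are closed under extensions and under products with left closed modules. They are also closed under $F_i$, because $Z\otimes\phi_{i,M}=\phi_{i,Z\otimes M}$ is injective by Lemma 1.2.

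If $Y$ is a left closed $A_a$-module, then $Y\circ b$ is acyclic. Indeed, by Lemma 2.1(c), $\mathbb B(Y\circ b)$ is a module on which $e_0$ acts as the identity. Its map to $Y\circ b$ has kernel killed by $e_0$, so it is injective.

For left closed $M'$, the factorization of $\phi_{i,M'\circ Y}$ gives, up to shifts, an exact sequence
$$0\to F_iM'\circ Y\to F_i(M'\circ Y)\to M'\circ F_iY\to0 .$$
So $\bar P(\mathbf x'a\mathbf j)$ is filtered by modules $M'\circ Y$, with $M'$ absent if $\mathbf x'$ is empty. Therefore $\bar P(\mathbf x'a\mathbf jb)$ is acyclic. Adding the remaining letters one at a time proves the claim.

*The subcategory.* The third term of the triangle is thus the derived functor of taking the largest quotient killed by $e_0$. The classes of the $\bar P(\mathbf x)$ with $a,b$ adjacent span $\cdots\otimes S^2V\otimes\cdots$, since $v_\omega\otimes v_\omega$ generates $S^2V$.

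A simple module is therefore killed by $e_0$ exactly when its class lies in the orthogonal complement, which is $\cdots\otimes\Lambda^2V\otimes\cdots$. These are the simples of the subcategory in (O2). ∎

**Theorem 5.2.** *Up to shift, $\mathcal K(L)$ is the Mazorchuk–Stroppel–Sussan homology of $L$.*

*Proof.* Put $U_1=C_\omega$ and $U_{j+1}=C_\omega\circ_vU_j$, where $v$ places the red letters of $U_j$ between those of the new cup. By Lemma 2.1, the module $U=U_m$ equals $\delta C_{(\omega,\dots,\omega)}$ for a positive braid $\delta$ that turns adjacent cups into nested ones. The link $L$ is the closure of the plat $\bar\delta\beta\delta$, so
$$\mathcal K(L)=H_*(U\mid\beta U).$$

By Lemma 1.4, the invariant vector $[C_\omega]$ contains the tensor product of the lowest and highest standard basis vectors with coefficient $1$. It is therefore the coevaluation vector up to sign. At $q=1$ the braiding permutes the factors, so $[U]=\pm[U']$. Since $U$ is a module and $U'$ is simple, $U\cong U'$.

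The contragredient dual of $U$ has the same ungraded character as $U$. It has the same class, because the $\bar P(\mathbf x)$ span the Grothendieck group, so it too is isomorphic to $U'$. Consequently
$$(U\mid M)\cong\operatorname{RHom}(M,U')^* .$$

By Lemma 5.1, the two actions of $\sigma_k$ agree for $k<m$. Both are invertible, so the actions of $\sigma_k^{-1}$ agree as well. The result now follows from (O2). ∎

Theorems 4.3, 4.4 and 5.2, together with (O3), prove Theorem A.
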